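\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\0}{{\bf o}}
\newcommand{\1}{{\bf 1}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}

\title{Exact asymptotics for slab thresholds in the heavy-tailed random
connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the random connection model in $\R^d$, $d\ge3$, with a
nonincreasing integrable connection function $\phi$ such that
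$\phi(r)\ge r^{-s}$ for some $s<4d/3$ and all large $r$. We prove that the
critical intensity of the slab $\R^2\times[-M/2,M/2]^{d-2}$ converges to
that of $\R^d$, and we find the exact rate: the difference is asymptotic
to a constant times the bottom of the Dirichlet spectrum, in the slab, of
the random walk with jump rates $\phi$. If $\phi(r)\sim ar^{-d-\alpha}$
with $0<\alpha<d/3$, the difference is thus asymptotic to a multiple of
$M^{-\alpha}$, $M^{-2}\log M$ or $M^{-2}$, according as $\alpha<2$,
$\alpha=2$ or $\alpha>2$. No high-dimensional or spread-out assumption is
made.
\end{abstract}

\section{Introduction and statement of results}

Grimmett and Marstrand \cite{GM90} proved that, for lattice percolation in
three or more dimensions, the critical point of a slab tends to that of
the whole space as the slab thickens. Penrose \cite{P25}, and
independently Faggionato and Hartarsky \cite{FH25}, obtained the same
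conclusion for the random connection model with a connection function of
finite range. Penrose raises the problem of allowing infinite range, and
his theorem gives no rate of convergence. Here we treat a large class of
connection functions of infinite range, and for these we determine the gap
between the two critical values up to a factor $1+o(1)$.

The model is as follows. Fix $d\ge3$ and $p\in[1,\infty]$. Write
$\|\cdot\|$ for the $\ell^p$ norm and $|\cdot|$ for the Euclidean norm.
Let $\phi:[0,\infty)\to[0,1]$ be nonincreasing, write $\phi(x)$ for
$\phi(\|x\|)$, and assume throughout that $0<\int_{\R^d}\phi(x)dx<\infty$.
Let $\cH_\la$ be a Poisson process of intensity $\la$ in $\R^d$. For
locally finite ${\cal X}\subset\R^d$, form the graph $G({\cal X},\phi)$ by
joining each pair $x,y\in{\cal X}$ independently with probability
$\phi(x-y)$. For a Borel set $D$ containing the origin $\0$, let
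$\theta(\phi,\la,D)$ be the probability that the component of $\0$ in
$G((\cH_\la\cap D)\cup\{\0\},\phi)$ is infinite, and put
$$
\la_c(\phi,D):=\inf\{\la:\theta(\phi,\la,D)>0\},\qquad
S_M:=\R^2\times[-M/2,M/2]^{d-2}.
$$
Then $\la_c:=\la_c(\phi,\R^d)$ lies in $(0,\infty)$; see \cite{MR}. Let
$\chi(\la)$ be the mean order of the component of $\0$ when $D=\R^d$.

Our hypothesis is a one-sided bound on the tail of $\phi$:
\begin{align}
\liminf_{r\to\infty}r^{d+\alpha}\phi(r)>0. \label{e:H}
\end{align}
The rate will be expressed in terms of
\begin{align*}
\cE(M)&:=\inf\Big\{\frac12\iint(f(x)-f(y))^2\phi(x-y)\,dx\,dy:\
\|f\|_2=1,\ f=0\text{ off }S_M\Big\},\\
\Psi(M)&:=\int\min(1,|x|^2/M^2)\,\phi(x)\,dx,
\end{align*}
where all integrals are over $\R^d$. Note that $\Psi(M)\to0$ as
$M\to\infty$. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ is
bounded away from $0$ and $\infty$.

\begin{Theorem}\label{t:main}
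Suppose \eqref{e:H} holds for some $\alpha<d/3$. Then there exists
$\kappa\in(0,\infty)$ such that, as $M\to\infty$,
\begin{align}
\la_c(\phi,S_M)-\la_c(\phi,\R^d)\ \sim\ \kappa\,\cE(M)\ \asymp\ \Psi(M).
\label{e:main}
\end{align}
Moreover, $A:=\lim_{\la\uparrow\la_c}(\la_c-\la)\chi(\la)$ exists in
$(0,\infty)$, and $\kappa=A\la_c$ if $\int|x|^2\phi(x)dx=\infty$ (which is
automatic when $d\le6$).
\end{Theorem}

No regularity of the tail is required. Since
$\Psi(M)\ge\int_{|x|>M}\phi$, the theorem shows that the slab thresholds
can converge arbitrarily slowly. For power laws it takes the following
form.

\begin{Corollary}\label{c:power}
Suppose $\phi(r)\sim ar^{-d-\alpha}$ as $r\to\infty$, with $a>0$ and
$0<\alpha<d/3$. Then
$$
\la_c(\phi,S_M)-\la_c\sim
\begin{cases}
A\la_c\,a\,\mu_\alpha\,M^{-\alpha}&\text{if }\alpha<2,\\[2pt]
\frac12\kappa(d-2)\pi^2M^{-2}\int_{|x|\le M}x_1^2\phi(x)dx
&\text{if }\alpha\ge2,
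\end{cases}
$$
where $\mu_\alpha\in(0,\infty)$ is the infimum of
$\frac12\iint(f(x)-f(y))^2\|x-y\|^{-d-\alpha}dx\,dy$ over smooth $f$ with
compact support in the interior of $S_1$ and $\|f\|_2=1$.
\end{Corollary}

For a wider range of tails we obtain a rate which is not sharp.

\begin{Theorem}\label{t:poly}
Suppose $p=2$ and \eqref{e:H} holds for some $\alpha<d$. Then there exists
$c>0$ such that $0\le\la_c(\phi,S_M)-\la_c\le\Psi(M)^c$ for all large $M$.
\end{Theorem}

We know of no earlier determination of the rate for the random connection
model. For nearest-neighbour percolation on $\Z^d$, Duminil-Copin, Kozma
and Tassion \cite{DCKT} bounded the corresponding gap by
$C/\sqrt{\log M}$ for all $d\ge3$. The closest result to ours is that of
Gu, Hutchcroft and Li \cite{GHL}, who showed that this gap is
$\asymp M^{-2}$ for $d\ge11$. For long-range percolation on lattices, the
related qualitative question of whether supercriticality survives the
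deletion of long edges was studied in \cite{MS96,Be02,B23}, and was
answered for all summable irreducible kernels by M\"onch \cite{Mo26}.

The proof of Theorem \ref{t:main} runs as follows. We remove from $\phi$ a
tail of small total mass $u$. The remaining model has mean cluster size of
order $1/u$ at $\la_c$, and the removed edges join its clusters almost as
in a branching random walk. We show that the slab percolates essentially
when this branching random walk, killed outside the slab, is
supercritical. The use of cut-off models to obtain mean-field behaviour
for $d>3\alpha$ without a small parameter is due to Hutchcroft
\cite{Hu25}, who studied critical percolation on the whole lattice.
Section \ref{s:cut} adapts his idea to the continuum, to irregular tails
and to a window around $\la_c$; no result of \cite{Hu25} is assumed. The
passage from a large mean cluster size to percolation in a slab of almost
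the same thickness is made in Section \ref{s:crit}.

Our arguments need long edges, and they give no rate for the finite-range
functions of \cite{P25,FH25}. For $d\le6$, the value $\alpha=d/3$ is the
expected boundary of mean-field behaviour. We therefore expect that in
these dimensions it cannot be increased in Theorem \ref{t:main}, but we do
not prove this.

\section{Preliminaries and lemmata}\label{s:pre}

Set $\Lambda_s:=[-s,s]^d$. The letters $c,C$ denote positive finite
constants, which may depend on $d,p,\phi,\alpha$ and on parameters
declared to be fixed. In estimates involving such constants, $\la$ lies in
$[\la_c/2,2\la_c]$. We use the Mecke equation \cite[Chapter 4]{LP} freely.

By a {\em model} we mean a pair $(g,\psi)$, where $g$ is a bounded
intensity function on $\R^d$ and $\psi$ is an even measurable connection
function with $0\le\psi\le\phi$. Let $\cC_x$ be the cluster of a point $x$
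added to the Poisson process, and write $f(\cC):=\sum_{y\in\cC}f(y)$.
Define kernels $\Ga$ and $Q$ by
$$
\Ga f(x):=\E[f(\cC_x)],\qquad Q(x,y):=\psi(x-y)g(y).
$$
Juxtaposition of kernels denotes composition, and $I$ is the identity. If
$g=\la\1_D$ we call the model {\em homogeneous on $D$}, regard all kernels
as kernels on $D$, and put $\chi:=\sup_{x\in D}\Ga1(x)$. In this case $Q$
and (by the Mecke equation) $\Ga$ are symmetric. If $D=\R^d$, we identify
these convolution kernels with even measures, so that $\Ga$ has total mass
$\chi$.

\begin{Lemma}\label{l:standard}
The following hold for homogeneous models.

(a) If $D$ is bounded, then the probability that two increasing events
have vertex-disjoint witnesses is at most the product of their
probabilities.

(b) For $f_1,f_2\ge0$ and $n\in\N$,
\begin{align}
\E[f_1(\cC_x)f_2(\cC_x)]&\le\Ga(\Ga f_1\cdot\Ga f_2)(x),\label{e:tree1}\\
\E[(\#\cC_x)^n]&\le(2n-3)!!\,\chi^{2n-1}.\label{e:tree2}
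\end{align}

(c) For $q\in[0,1]$, the order of $\cC_\0$ in the model $(\la,q\psi)$
stochastically dominates its order in the model $(q\la,\psi)$.
\end{Lemma}
\begin{proof}
Part (a) is the BK inequality of \cite{HHLM}, which also applies to
disjoint paths between added points. Part (b) consists of the tree-graph
inequalities of \cite{AN84}. To obtain them, choose a tree in the cluster
joining $x$ to the points being counted, and cut it at those points and at
its branch points. Then apply the Mecke equation and the BK inequality;
paths of length zero are accounted for by the atom of $\Ga(y,\cdot)$ at
$y$. Part (c) is the usual domination of site clusters by bond clusters
\cite[Section 1.6]{Gr}, applied conditionally on
$G(\cH_\la\cup\{\0\},\psi)$.
\end{proof}

The next two lemmas are an inequality of Simon--Lieb type and an
approximate converse. Such pairs are used on the lattice in
\cite{AN84,DCP}. A subscript $0$ refers to the smaller of two models.

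\begin{Lemma}\label{l:upper}
Let $g_0\le g$ and $\psi_0\le\psi$, and suppose that clusters in the model
$(g_0,\psi_0)$ are almost surely finite. Put $J:=Q-Q_0$. Then
\begin{align}
\Ga_0\le\Ga\le\Ga_0+\Ga_0J\Ga,\label{e:upper}
\end{align}
and for every positive continuous $f$,
\begin{align}
\Ga f\le\sum_{n\ge0}(\Ga_0J)^n\Ga_0f.\label{e:series}
\end{align}
\end{Lemma}
\begin{proof}
Couple the models monotonically, and condition on the smaller cluster
$\cC^0$ of $x$. Put $\Pi(y):=\prod_{z\in\cC^0}(1-\psi(y-z))$, and define
$\Pi_0$ likewise using $\psi_0$. By growing the cluster sequentially (see
\cite{MPS}), we see that the points of the larger model outside $\cC^0$
form a copy of the model $(g',\psi)$, where $g':=g-g_0(1-\Pi_0)$. Those
adjacent to $\cC^0$ form an independent thinning $Y$ of these points, with
intensity
$$
\nu:=g(1-\Pi)-g_0(1-\Pi_0)=g_0(\Pi_0-\Pi)+(g-g_0)(1-\Pi).
$$
Thus $\nu\le\bar\nu:=\sum_{z\in\cC^0}J(z,\cdot)$. Using primes for the
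model $(g',\psi)$, we have $\cC_x=\cC^0\cup\bigcup_{y\in Y}\cC'_y$. For
$f\ge0$, the conditional mean of $f(\cC_x)-f(\cC^0)$ is therefore at most
$\int\nu\,\Ga'f\le\int\bar\nu\,\Ga f$. This gives \eqref{e:upper}.

For \eqref{e:series}, first restrict both models to $\Lambda_L$, where
$\Ga f\le C_Lf$. After $n$ iterations of \eqref{e:upper} the remainder is
at most $C_L(\Ga_0J)^nf$, which tends to zero wherever the series
converges. Now let $L\to\infty$.
\end{proof}

For fixed $D$ and $\psi$, it follows from \eqref{e:series} that (with
$1/\infty=0$)
\begin{align}
1/\chi\text{ is a Lipschitz function of }\la\ge0,
\text{ with constant }\|\phi\|_1.\label{e:Lip}
\end{align}

\begin{Lemma}\label{l:lower}
Suppose $g_0=g=\la\1_D$, $\psi_0\le\psi$ and $\chi<\infty$. Put
$j:=\la\|\psi-\psi_0\|_1$ and $\cR:=\Ga_0+\Ga_0J\Ga-\Ga$. Then
\begin{align}
0\le\cR\le C\|J\|_\infty\chi^2\,\Ga\Ga(Q+J\Ga)\Ga,\qquad
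\cR1\le C\|J\|_\infty\chi^5(1+j\chi).\label{e:R}
\end{align}
If $D=\R^d$, then the total mass $\beta$ of $\cR$ satisfies
\begin{gather}
0\le\frac1\chi-\frac1{\chi_0}+j=\frac{\beta}{\chi\chi_0}
\le C\|J\|_\infty\chi^3(1+j\chi)^2,\label{e:recip}\\
\beta\le C\chi^2(1+j\chi)\,\|\Ga^{*3}*J\|_\infty.\label{e:triangle}
\end{gather}
\end{Lemma}
\begin{proof}
Keep the notation of the last proof, and let $f\ge0$ be bounded. Put
$\bar q:=\sum_{z\in\cC^0}Q(z,\cdot)$. Since $\1_{\{m\ge1\}}\ge m-m(m-1)$
for integers $m\ge0$,
$$
f(\cC_x)-f(\cC^0)\ge\sum_{y\in Y}f(\cC'_y)
-\sum_{y,y'\in Y,\ y\ne y'}f(\cC'_y)\1_{\{y'\in\cC'_y\}}.
$$
The first sum has conditional mean $\int\nu\,\Ga'f$. Telescoping
$\Pi_0-\Pi$ gives $\bar\nu-\nu\le\la^{-1}\bar\nu\bar q$. Since
$g-g'\le\bar q$, \eqref{e:upper} gives
$\Ga f-\Ga'f\le\la^{-1}\Ga Q(\bar q\,\Ga f)$. By the Mecke equation,
monotonicity, \eqref{e:tree1} and symmetry, the second sum has conditional
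mean at most
$$
\la^{-1}\int\bar\nu(y)\E[\bar\nu(\cC_y)f(\cC_y)]dy
\le\la^{-1}\int(\Ga\bar\nu)^2\,\Ga f,
$$
where $\bar\nu$ is held fixed in the expectation. Altogether,
$$
\int\bar\nu\,\Ga f-\E[f(\cC_x)-f(\cC^0)\mid\cC^0]
\le\la^{-1}\int\big((I+Q)\Ga\bar\nu\big)\,(\bar q+\Ga\bar\nu)\,\Ga f .
$$
The two bracketed factors are $\sum_{z\in\cC^0}H(z,\cdot)$ and
$\sum_{z\in\cC^0}H'(z,\cdot)$, where $H:=J\Ga(I+Q)$ and $H':=Q+J\Ga$.
Taking expectations and using \eqref{e:tree1} again, we obtain
\begin{align}
\cR f(x)\le\la^{-1}\int\Ga(x,dy)\int
(\Ga H)(y,z)\,(\Ga H')(y,z)\,\Ga f(z)\,dz.\label{e:diagram}
\end{align}
As $\Ga H\le C\chi^2\|J\|_\infty$ pointwise and $H'1\le C(1+j\chi)$, this
gives \eqref{e:R}. If $D=\R^d$, then $\chi=\chi_0+\chi_0j\chi-\beta$. In
particular $\chi/\chi_0\le1+j\chi$, and \eqref{e:recip} follows. For
$f=1$, the right side of \eqref{e:diagram} equals
$\la^{-1}\chi^2(\Ga*\Ga*H*H')(\0)$, which gives \eqref{e:triangle}.
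\end{proof}

\begin{Lemma}\label{l:analytic}
For $D=\R^d$ and fixed $\psi$, the function $\la\mapsto1/\chi$ is smooth
where it is positive, and its second derivative is at most $C\chi$ in
modulus.
\end{Lemma}
\begin{proof}
We follow Kesten's argument \cite{Ke81}. By the Mecke equation, wherever
$\chi$ is finite it equals
$$
\int\#\cC\;\la^{\#\cC-1}e^{-\la W(\cC)}\,\pi(d\cC),\qquad
W(\cC):=\int\Big(1-\prod_{z\in\cC}(1-\psi(y-z))\Big)dy,
$$
for a measure $\pi$ on finite sets that does not depend on $\la$.
Replacing $\la$ by $\la+it$ multiplies the modulus of the integrand by at
most $\exp(t^2\#\cC/(2\la^2))$. By \eqref{e:tree2},
\begin{align}
\E[\#\cC_\0\exp(\#\cC_\0/(4\chi^2))]\le2\chi.\label{e:expvol}
\end{align}
Together with \eqref{e:Lip}, this shows that the integral is analytic and
bounded by $4\chi$ on the complex disc of radius $c/\chi$ about $\la$.
Cauchy's estimates give $|\chi'|\le C\chi^2$ and $|\chi''|\le C\chi^3$,
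and the result follows.
\end{proof}

\section{A finite-size criterion}\label{s:crit}

Put $B_{K,M}:=[-KM,KM]^2\times[-M/2,M/2]^{d-2}$. The next lemma merges
large clusters by sprinkling, in the manner of \cite{AKS82}. It makes no
assumption on the shape of the clusters, and $M$ may be arbitrarily large
compared with $r$.

\begin{Lemma}\label{l:merge}
Fix $\alpha\in(0,d)$ and $\eps,\delta,K>0$. The following holds for all
large enough $r$. Let $M\ge r$, let $B$ be a Borel set with
$B+\Lambda_{\delta M}\subset B_{K,M}$, and suppose that
$$
\phi(y)-\psi(y)\ge r^{-\eps}\max(r,\|y\|)^{-d-\alpha},\qquad y\in\R^d.
$$
Suppose that in the model $(\la\1_B,\psi)$ we have
$\Pr[\#\cC_x\ge n]\ge\rho$ for some $x\in B$, where $n\in\N$ and
\begin{align}
n\rho\ge r^{\alpha+3\eps},\qquad\rho^2\ge r^{\alpha-d+5\eps}.
\label{e:nrho}
\end{align}
Then $\theta(\phi,\la,S_M)>0$.
\end{Lemma}
\begin{proof}
Decreasing $n$ to $\lceil r^{\alpha+3\eps}/\rho\rceil$, we may assume that
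$n\le\rho r^{d-\eps}$. Put $L:=(\log r)^2$ and $N':=\rho M^dr^{-\eps}$.
Limits are as $r\to\infty$, uniformly in the other data. We claim that
with probability $1-o(1)$, the graph $G(\cH_\la\cap B_{K,M},\phi)$ has a
component of order greater than $N'$.

Start with $G(\cH_\la\cap B_{K,M},\psi)$. Translating $x$ and $B$ by the
elements of $\Lambda_{\delta M}$, we see that the mean number of vertices
in components of order at least $n$ is at least $c\rho M^d$. Delete all
vertices of degree greater than $L$. A deleted vertex of degree $m$
accounts for a reduction of at most $1+mn$ in this number. The degree of
an added point is Poisson with bounded mean, so the mean reduction is at
most $CM^dne^{-L}=o(\rho M^d)$.

A connected graph with $m\ge n$ vertices and degrees at most $L$ contains
at least $m/(2Ln)$ disjoint connected sets of $n$ vertices. Indeed, in a
rooted spanning tree we may repeatedly remove a minimal descendant subtree
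having at least $n$ vertices, and each such subtree has at most $Ln$
vertices. So if $Z$ is the maximum number of disjoint connected sets of
$n$ vertices in $G(\cH_\la\cap B_{K,M},\psi)$, then
$\E Z\ge c\rho M^d/(Ln)$.

We now use submultiplicativity, as in the tightness theorem of
\cite{Hu21}. Lemma \ref{l:standard}(a) gives
$\Pr[Z\ge ik]\le\Pr[Z\ge k]^i$, whence $\Pr[Z<k]\le k/\E Z$. Take
$k:=\lceil\rho M^d/(L^2n)\rceil$, noting that $\rho M^d/n\ge r^\eps$. With
probability $1-o(1)$ we can then choose $k$ such sets. We call them
{\em pieces}. They contain $N:=kn\ge\rho M^d/L^2$ points in all.

Next we sprinkle in rounds. For $i\ge0$ set
$$
n_i:=2^in,\quad w_i:=(i+2)^{-2},\quad
a_i:=4\max(n_i,\rho r^{d-\eps}),\quad
b_i:=\Big(\frac{a_ir^\eps}{\rho w_i}\Big)^{1/d},
$$
so that $r^d\le b_i^d\le2^{i+2}r^d/w_i$. There is a round for each $i$
with $n_i\le N'$, in which we add independent edges with connection
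function $w_i(\phi-\psi)$. As $\sum w_i<1$, the final graph is dominated
by the one with connection function $\phi$.

At the start of round $i$ the pieces are disjoint sets with sizes in
$[n_i,2n_i)$, each contained in a component of the current graph. After
adding the new edges, discard every piece that has no new edge to another
piece. The other pieces form linked groups, each of at least $2n_i$
points. Split these groups arbitrarily into new pieces with sizes in
$[2n_i,4n_i)$.

To bound the loss in round $i$, partition $\R^d$ into cubes of side $b_i$.
Call a cube {\em poor} if it contains fewer than $a_i$ points of the
pieces. The pieces having more than half of their points in poor cubes
contain in total at most
$$
C(1+M^d/b_i^d)a_i=C(a_i+w_iN')
$$
points. For any other piece, there are at least $n_ia_i/4$ pairs lying in
a common cube, with one point in this piece and one in another piece. It
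is therefore discarded with probability at most
$$
\exp(-cw_ir^{-\eps}b_i^{-d-\alpha}n_ia_i)
\le\exp(-cw_i^32^{i(1-\alpha/d)}n\rho r^{-\alpha-2\eps})
\le\exp(-c(i+1)r^\eps).
$$
The sum of $a_i$ over all rounds is at most $CN'\log r=o(N)$. Hence the
mean number of points ever discarded is $o(N)$. With probability $1-o(1)$
some piece remains after the last round, and this proves the claim.

Tile $S_M$ by translates of $B_{K,M}$, and in each tile select a component
of order greater than $N'$ if there is one. Given the graphs inside the
tiles, the selected components of adjacent tiles are joined independently,
each pair failing with probability at most
$$
\exp(-c(N')^2r^{-\eps}M^{-d-\alpha})\le\exp(-cr^{2\eps}).
$$
Comparison with site-bond percolation on $\Z^2$ with parameters close to 1
gives an infinite component in $S_M$. Since $\phi>0$ everywhere, the
origin is joined to it with positive probability.
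\end{proof}

\section{The cut-off model}\label{s:cut}

From here to the end of Section \ref{s:proof}, assume the hypothesis of
Theorem \ref{t:main}. By increasing $\alpha$, we may suppose that
$d/4<\alpha<d/3$ and that $\phi(r)\ge r^{-d-\alpha}$ for all large $r$.
Define $\eta\in(0,1/30)$ by $d/\alpha=3+30\eta$. The letters $u,v,w$ now
denote sufficiently small numbers of the form $2^{-i}$, $i\in\N$.

Let $h_u$ satisfy $\int\min(\phi,h_u)=u$, let $r_u:=u^{-1/\alpha}$, and
put
$$
\zeta_u(x):=\max\big\{\min(\phi(x),h_u),\
\max(r_u,\|x\|)^{-d-\alpha}\big\},\qquad\phi_u:=\phi-\zeta_u .
$$
Then $\phi_u$ is nonnegative, has bounded support, and increases to $\phi$
as $u\downarrow0$. Since $\phi\ge h_u$ on the ball of radius
$h_u^{-1/(d+\alpha)}$, we have $h_u\le Cu^{1+d/\alpha}$. Thus
\begin{align}
u\le\|\zeta_u\|_1\le Cu,\qquad\|\zeta_u\|_\infty\le Cu^{4+30\eta}.
\label{e:zeta}
\end{align}

\begin{Lemma}\label{l:crit}
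Fix $\delta,K>0$, and let $u$ be small enough. Suppose $M\ge r_u$,
$B+\Lambda_{\delta M}\subset B_{K,M}$ and $\psi\le\phi-u^\eta\zeta_u$. If
$\theta(\phi,\la,S_M)=0$, then the model $(\la\1_B,\psi)$ has
$\chi<u^{-1-4\eta}$.
\end{Lemma}
\begin{proof}
Suppose not. By \eqref{e:Lip}, there is an intensity at most $\la$ at
which $\chi=X:=u^{-1-4\eta}$. At this intensity choose $x$ with
$\E\#\cC_x\ge X/2$. By \eqref{e:tree2}, clusters of order greater than
$4X^2$ contribute at most $X/4$ to this mean. Therefore
$\sum_{n\le4X^2}\Pr[\#\cC_x\ge n]\ge X/4$. For some $n\le4X^2$, the
probability $\rho:=\Pr[\#\cC_x\ge n]$ thus satisfies
$n\rho\ge cX/\log X$. Hence $n\rho\ge u^{-1-3\eta}$ and
$\rho\ge u^{1+5\eta}$, which imply \eqref{e:nrho} with $r=r_u$ and
$\eps=\alpha\eta$. Returning to intensity $\la$ only increases the
probability, so Lemma \ref{l:merge} gives a contradiction.
\end{proof}

Write $\Ga_u$ and $\chi_u=\chi_u(\la)$ for the measure $\Ga$ and its mass
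in the model $(\la,\phi_u)$ on $\R^d$, and define
$$
F_u(\la):=1/\chi_u(\la)-\la\|\zeta_u\|_1 .
$$
By {\em step $u$} we mean the setting of Lemma \ref{l:lower} with
$D=\R^d$, $\psi_0=\phi_u$ and $\psi=\phi_{u/2}$. In step $u$, the quantity
bounded in \eqref{e:recip} is $F_{u/2}-F_u$.

\begin{Lemma}\label{l:F}
There are $c_0,A\in(0,\infty)$ such that, uniformly over $\la=\la_c+t$ in
the interval $I_u:=[\la_c-c_0u,\la_c+c_0u]$, we have
$\chi_u\asymp\chi_{u/2}\asymp1/u$ and
\begin{align}
F_u(\la_c+t)=-t/A+O(u^{1+2\eta}+|t|u^\eta+t^2/u).\label{e:F}
\end{align}
Moreover $(\la_c-\la)\chi(\la)\to A$ as $\la\uparrow\la_c$.
\end{Lemma}
\begin{proof}
If $F_u(\la)>0$, then $\chi(\la)\le1/F_u(\la)$ by \eqref{e:series}. This
is impossible for $\la>\la_c$, so continuity gives
$-Cu\le F_u(\la_c)\le0$. On the other hand, Lemma \ref{l:crit} with
$B=\Lambda_{M/4}$ and $M\to\infty$ shows that
$\chi_u(\la)\le u^{-1-4\eta}$ for $\la<\la_c$. By \eqref{e:Lip} this also
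holds at $\la_c$. Then \eqref{e:recip} and \eqref{e:zeta} give
$0\le F_{u/2}(\la_c)-F_u(\la_c)\le Cu^{1+10\eta}$. Summing over
$u,u/2,\ldots$, we find that $F_u(\la_c)=O(u^{1+10\eta})$.

It follows from this and \eqref{e:Lip} that
$\chi_u\asymp\chi_{u/2}\asymp1/u$ on $I_u$, if $c_0$ is small. Hence in
step $u$, for $\la\in I_u$,
\begin{align}
j\chi\le C,\qquad\|J\|_\infty\chi^4\le u^{2\eta},\qquad
\beta\le u^{2\eta}\chi_0.\label{e:small}
\end{align}
In particular $|F_{u/2}-F_u|\le Cu^{1+2\eta}$ on $I_u$. By Lemma
\ref{l:analytic}, both functions have second derivative $O(1/u)$ there.
Taylor's formula with increment $u^{1+\eta}$ gives
$|F'_{u/2}(\la_c)-F'_u(\la_c)|\le Cu^\eta$. So $F_u'(\la_c)$ converges to
a finite limit, with error $O(u^\eta)$. To obtain \eqref{e:F} it remains
to show that this limit is negative.

Work at $\la_c$. Let $u<v$ with $\|\zeta_u\|_1\le v/2$, and apply Lemma
\ref{l:lower} with $\psi=\phi_u$ and $\psi_0=\phi_u-t(\phi_u-\phi_v)$,
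where $t>0$ is small. Then $j\asymp tv$ and
$\|J\|_\infty\le Ctv^{4+30\eta}$, so
$\|\Ga_v^{*3}*J\|_\infty\le Cv^{2\eta}j$. For each $w$, \eqref{e:upper}
shows that
$$
0\le\Ga_{w/2}^{*3}-\Ga_w^{*3}\le3\la_c\,\Ga_{w/2}^{*4}*\zeta_w,
$$
and the last measure has density at most $Cw^{2\eta}$. Summing over
$w\le v$ gives $\|\Ga_u^{*3}*J\|_\infty\le Cv^{2\eta}j$. As
$t\downarrow0$ we have $j\chi\to0$ and $\chi_0\to\chi$. Hence by
\eqref{e:triangle} we can fix $v$ so small that, for each $u$ as above and
all small enough $t$,
$$
\chi-\chi_0=\chi_0j\chi-\beta\ge j\chi^2/2\ge ctv\chi^2 .
$$
Since $\psi_0\ge(1-t)\phi_u$, Lemma \ref{l:standard}(c) gives
$\chi_0\ge\chi_u((1-t)\la_c)$. Thus
$\chi_u'(\la_c)\ge cv\chi_u(\la_c)^2$, and $F_u'(\la_c)\le-cv$ as
required.

Finally let $\la=\la_c-t$ with $t\downarrow0$, and take
$u\asymp t\log(1/t)$. Then $F_u(\la)\sim t/A$, so $\chi(\la)\le C/t$. By
\eqref{e:recip} with $\psi_0=\phi_u$ and $\psi=\phi$, we have
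$1/\chi(\la)=F_u(\la)+o(t)$.
\end{proof}

We also need the spatial spread of $\Ga_u$, a measure which is invariant
under permutations and reflections of the coordinates. Put
$m_u:=\int x_1^2\phi_u(x)dx$, and let
$m_*:=\int x_1^2\phi(x)dx\in(0,\infty]$ be its limit as $u\to0$. Let
$$
R_u:=\sup\{|x|:\phi_u(x)>0\},\quad\xi_u^2:=R_u^2+m_u/u,\quad
s_u:=\chi_u^{-2}\int x_1^2\,\Ga_u(dx).
$$

\begin{Lemma}\label{l:space}
There are $c_1,\sigma\in(0,\infty)$ such that, uniformly over
$\la\in I_u$,
\begin{align}
\int e^{c_1x_1/\xi_u}\,\Ga_u(dx)\le2\chi_u,\label{e:exp}
\end{align}
and $s_u\sim\sigma\la_cm_u$ as $u\to0$. If $m_*=\infty$, then $\sigma=1$.
\end{Lemma}
\begin{proof}
Note that $I_u\subset I_w$ for $w\ge u$. Let $t:=c_1/\xi_u$ with
$c_1\le1$. For an even measure $P$ write
$P[t]:=\int e^{tx_1}dP=\int\cosh(tx_1)dP$. This is multiplicative under
convolution, and is at least the mass of $P$. Put
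$D_w:=1/\chi_w-1/\Ga_w[t]$.

Consider step $w$, where $w>u$, and suppose that $\Ga[t]<\infty$. Divide
the identity $\Ga[t]=\Ga_0[t]+\Ga_0[t]J[t]\Ga[t]-\cR[t]$ by
$\Ga[t]\Ga_0[t]$, and compare with \eqref{e:recip}. As $\cR[t]\ge\beta$,
we obtain
\begin{align*}
D_{w/2}&\le D_w+J[t]-j
+\beta\Big(\frac1{\chi\chi_0}-\frac1{\Ga[t]\Ga_0[t]}\Big)\\
&\le D_w+J[t]-j+\beta\Big(\frac{D_{w/2}}{\chi_0}+\frac{D_w}{\chi}\Big).
\end{align*}
Since $tR_u\le1$, this and \eqref{e:small} yield
\begin{align}
D_{w/2}\le(1+Cw^{2\eta})\big(D_w+\la t^2(m_{w/2}-m_w)\big).\label{e:Drec}
\end{align}
Fix a small $v$. Since $R_v<\infty$, \eqref{e:expvol} shows that
$\Ga_v[t]<\infty$ and $D_v\le Ct^2$ if $c_1$ is small. Iterate
\eqref{e:Drec} from $v$ down to $u$. As long as $\Ga_w[t]$ is finite, we
get $D_w\le Ct^2m_u$, and so $\chi_wD_w\le Cc_1^2$, with $C$ independent
of $c_1$. In step $w$ we also have
$\chi_0j=1-(\chi_0-\beta)/\chi\le1-c$ and $J[t]\le j\cosh c_1$. For small
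$c_1$ it follows that $\Ga_0[t]J[t]<1$, so $\Ga_{w/2}[t]$ is finite by
\eqref{e:series}. The iteration therefore reaches $u$, which proves
\eqref{e:exp}.

Now take second moments in the identity $\Ga=\Ga_0+\Ga_0*J*\Ga-\cR$ of
step $w$. Put $j_2:=\la(m_{w/2}-m_w)$ and $\beta_2:=\int x_1^2d\cR$. Using
$1-\chi_0j=(\chi_0-\beta)/\chi$ and $1+j\chi=(\chi+\beta)/\chi_0$, we find
that
$$
s_{w/2}(1-\beta/\chi_0)=s_w(1+\beta/\chi)+j_2-\beta_2/(\chi\chi_0).
$$
The kernel bound in \eqref{e:R} gives
$$
\beta_2/(\chi\chi_0)\le C\|J\|_\infty\chi^4(s_{w/2}+j_2+m_{w/2}/\chi).
$$
Using \eqref{e:small} and iterating, we obtain for any small $v>u$ that
\begin{align}
s_u=(1+O(v^{2\eta}))\big(s_v+\la(m_u-m_v)\big)+O(v^{1+2\eta}m_u).
\label{e:srec}
\end{align}
Let $u\to0$ with $v$ fixed. Then $\la\to\la_c$, and
$s_v\to s_v(\la_c)<\infty$ by monotone coupling and dominated convergence.
If $m_*=\infty$, all limit points of $s_u/m_u$ are $\la_c+O(v^{2\eta})$,
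and we let $v\to0$. If $m_*<\infty$, then
$m_*-m_v=\int x_1^2\zeta_v\ge cv$, so the last term of \eqref{e:srec} can
be absorbed in the first. All limit points of $s_u$ then lie within a
factor $1+O(v^{2\eta})$ of the positive finite number
$s_v(\la_c)+\la_c(m_*-m_v)$. As $v$ is arbitrary, $s_u$ has a limit in
$(0,\infty)$, and this defines $\sigma$.
\end{proof}

\section{Dirichlet eigenvalues}\label{s:spec}

For a finite even measure $P$ on $\R^d$, put
$\hat P(k):=\int\cos(k\cdot x)dP$. Let $\|P\|_D$ be the norm of
$f\mapsto\1_D(P*f)$ on $L^2(D)$. It is the supremum of
$\langle f,P*f\rangle=\int\hat P|\cF f|^2$ over nonnegative unit vectors
$f\in L^2(D)$, where $\cF$ is the unitary Fourier transform. Identifying
$\phi$ with $\phi(x)dx$, we have $\cE(M)=\hat\phi(\0)-\|\phi\|_{S_M}$.
Define
$$
\omega_M(k):=(\hat\phi(\0)-\hat\phi(k/M))/\Psi(M).
$$

The function $b(k):=\int_{\|x\|\le1}(1-\cos(k\cdot x))dx$ is continuous,
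and positive for $k\ne\0$. It is asymptotic to a multiple of $|k|^2$ at
the origin, and has a positive limit at infinity. So
$b(k)\asymp\min(1,|k|^2)$, and $b(k')/b(k)\to1$ uniformly as
$|k'-k|/|k|\to0$. Since $\phi$ is a mixture of indicators of centred
balls, it follows that uniformly in $M$ and $k\neq\0$,
\begin{align}
c\min(1,|k|^2)\le\omega_M(k)\le C(1+|k|^2),\qquad
\frac{\omega_M(k')}{\omega_M(k)}\to1\ \text{ as }\ \frac{|k'-k|}{|k|}\to0.
\label{e:omega}
\end{align}
By the Arzel\`a--Ascoli theorem, any sequence of values of $M$ tending to
infinity has a subsequence along which $\omega_M$ converges on
$\R^d\setminus\{\0\}$. The limit $\omega$ also satisfies \eqref{e:omega}.
{\em Until the end of the proof of Theorem \ref{t:main}, $M\to\infty$
along such a subsequence.} Set
$$
\mu:=\inf\Big\{\int\omega|\cF f|^2:\
f\in C_c^\infty({\rm int}\,S_1),\ \|f\|_2=1\Big\}.
$$
For such $f$, the Cauchy--Schwarz inequality in the last coordinate gives
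$\int_{|k_d|\le1}|\cF f|^2\le1/\pi$. Hence $0<\mu<\infty$.

\begin{Lemma}\label{l:spec}
Let $P_M$ be finite even measures such that $\hat P_M(\0)-\hat P_M(k/M)$
is at most $C(1+|k|^2)$ and converges to $\omega(k)$, for every $k\ne\0$.
Then $\hat P_M(\0)-\|P_M\|_{S_M}\to\mu$. In particular,
$\cE(M)/\Psi(M)\to\mu$.
\end{Lemma}
\begin{proof}
Testing with $f(\cdot/M)$ and using dominated convergence shows that the
upper limit is at most $\mu$. Let $\mu'$ be the lower limit, and pass to a
subsequence attaining it. Choose nonnegative unit vectors
$f_M\in L^2(S_1)$ whose rescalings attain $\|P_M\|_{S_M}$ to within
$o(1)$. Given $\delta>0$, take a smooth $\varphi$ supported in
$[-\delta/2,\delta/2]^{d-2}$ with $\|\varphi\|_2=1$, and put
$$
g_M(y):=\Big(\int_{\R^{d-2}}\int_{\R^2}
f_M(x,y-z)^2\varphi(z)^2\,dx\,dz\Big)^{1/2},\qquad y\in\R^{d-2}.
$$
Then $\|g_M\|_2=1$. The Cauchy--Schwarz inequality gives
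$\|\nabla g_M\|_2\le\|\nabla\varphi\|_2$, and also
$\langle g_M,g_M(\cdot+y)\rangle\ge\langle f_M,f_M(\cdot+(x,y))\rangle$
for all $(x,y)$. Therefore
$$
\int_{\R^{d-2}}\big(\hat P_M(\0)-\hat P_M((0,0,k)/M)\big)
|\cF g_M(k)|^2dk\le\mu'+o(1).
$$
By Rellich's theorem, a subsequence of $g_M$ converges in $L^2$ to a unit
vector $g\in H^1$, supported in the centred cube of side $1+\delta$. The
Fourier transforms converge pointwise, so Fatou's lemma gives
$\int\omega(0,0,k)|\cF g(k)|^2dk\le\mu'$.

Mollify $g$ slightly, and multiply it by $K^{-1}\varphi_0(x/K)$, where
$\varphi_0\in C_c^\infty(\R^2)$ is a unit vector and $K$ is large. By
dominated convergence this yields a unit vector
$f\in C_c^\infty({\rm int}\,S_{1+2\delta})$ with
$\int\omega|\cF f|^2\le\mu'+\delta$. Shrinking space by the factor
$1+2\delta$, using \eqref{e:omega} and letting $\delta\to0$, we obtain
$\mu\le\mu'$.
\end{proof}

\section{The slab threshold}\label{s:proof}

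Put $\kappa:=\sigma A\la_c$ and fix $b>0$. Write $\Psi=\Psi(M)$, and set
$$
\la:=\la_c+b\Psi,\qquad\ell:=\log(1/\Psi).
$$
Choose $u$ with $\ell^4\Psi\le u<2\ell^4\Psi$. For large $M$ we have
$\la\in I_u$, so $\chi_u\Psi\asymp\ell^{-4}$. Also $M\ge r_u$, because
$\Psi\ge cM^{-\alpha}$.

The function $\min(\phi,h_u)$ has integral $u$, and is constant on a
centred ball of radius at least $cR_u$. Hence
$\Psi\ge cu\min(1,R_u^2/M^2)$, so $R_u\le CM/\ell^2$. It follows that
\begin{align}
m_u\le M^2\Psi,\qquad R_u\le\xi_u\le CM/\ell^2.\label{e:xi}
\end{align}
The mean offspring measure of our branching random walk is
$P:=\Ga_u*\la\zeta_u$.

\begin{Lemma}\label{l:symbol}
For each $k\ne\0$,
\begin{align}
\frac{\hat P(\0)-1}{\chi_u\Psi}\to\frac bA,\qquad
\frac{\hat P(\0)-\hat P(k/M)}{\chi_u\Psi}\to\sigma\la_c\,\omega(k).
\label{e:symbol}
\end{align}
The second ratio lies in $[0,C(1+|k|^2)]$.
\end{Lemma}
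\begin{proof}
The first ratio is $-F_u(\la)/\Psi$, which tends to $b/A$ by \eqref{e:F}.
In particular $\hat P(\0)\to1$. The second ratio equals
\begin{align}
\hat P(\0)\,\frac{\chi_u-\hat\Ga_u(k/M)}{\chi_u^2\Psi}
+\la\,\frac{\hat\Ga_u(k/M)}{\chi_u}\cdot
\frac{\hat\zeta_u(\0)-\hat\zeta_u(k/M)}{\Psi}.\label{e:split}
\end{align}
The stated bound follows from $1-\cos t\le t^2/2$, Lemma \ref{l:space},
\eqref{e:xi} and \eqref{e:omega}.

Now fix $k$. By \eqref{e:exp} we have
$\int|x|^4d\Ga_u\le C\chi_u\xi_u^4$, so $\hat\Ga_u(k/M)/\chi_u\to1$.
Expanding the cosine, and using Lemma \ref{l:space} and \eqref{e:xi}, we
obtain
$$
\frac{\chi_u-\hat\Ga_u(k/M)}{\chi_u^2}
=\frac{s_u|k|^2}{2M^2}+O(u\ell^{-8})
=\sigma\la_c\big(\hat\phi_u(\0)-\hat\phi_u(k/M)\big)+o(\Psi).
$$
If $m_*=\infty$, then $\sigma=1$ and \eqref{e:split} is
$\la_c\omega_M(k)+o(1)$. If $m_*<\infty$, then
$\hat\zeta_u(\0)-\hat\zeta_u(k/M)\le|k|^2(m_*-m_u)/M^2=o(\Psi)$, because
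$\Psi\ge cM^{-2}$. In this case \eqref{e:split} is
$\sigma\la_c\omega_M(k)+o(1)$.
\end{proof}

\begin{Lemma}\label{l:sub}
If $b<\kappa\mu$, then $\theta(\phi,\la,S_M)=0$ for all large $M$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{l:spec} to $P/(\sigma\la_c\chi_u\Psi)$. With Lemma
\ref{l:symbol}, it gives
$(1-\|P\|_{S_M})/(\chi_u\Psi)\to\sigma\la_c\mu-b/A>0$. So
$\|P\|_{S_M}<1$ for large $M$. Let $D:=S_M\cap\Lambda_L$, and apply
\eqref{e:series} to the models $(\la\1_D,\phi_u)$ and $(\la\1_D,\phi)$.
Here $\Ga_0J\le P$ as kernels on $D$, so the average of $\Ga1$ over $D$ is
at most $\chi_u/(1-\|P\|_{S_M})$.

Let $L\to\infty$. By translation invariance in the first two coordinates
and Fatou's lemma, the cluster of $x$ in the slab has finite mean order
for almost every $x\in S_M$. Thus all components of
$G(\cH_\la\cap S_M,\phi)$ are almost surely finite. The origin has
finitely many neighbours, so its component is finite too.
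\end{proof}

\begin{Lemma}\label{l:super}
If $b>\kappa\mu$, then $\theta(\phi,\la,S_M)>0$ for all large $M$.
\end{Lemma}
\begin{proof}
Choose a unit vector $f\in C_c^\infty({\rm int}\,S_1)$ with
$\kappa\int\omega|\cF f|^2<b$. Fix $K$ and $\delta$ such that
${\rm supp}\,f+\Lambda_{2\delta}\subset B_{K,1}$. Put
$B^-:=M\,{\rm supp}\,f$ and $B:=B^-+\Lambda_{\delta M}$. Suppose that
$\theta(\phi,\la,S_M)=0$ for arbitrarily large $M$, and consider only
these $M$.

Apply Lemma \ref{l:lower} with $D=B$, $\psi_0=\phi_u$ and
$\psi=\phi-u^\eta\zeta_u$. By Lemma \ref{l:crit} we have
$\chi<u^{-1-4\eta}$. Hence \eqref{e:R} and \eqref{e:zeta} give
$\cR1\le\gamma:=Cu^{-1+6\eta}$, and $\gamma j\le1$ for large $M$. The
function $U:=\Ga1+\gamma$ on $B$ therefore satisfies $1\le U\le u^{-2}$
and
\begin{align}
\Ga_0JU\le\Ga_0J\Ga1+\Ga_01=\Ga1+\cR1\le U.\label{e:supersol}
\end{align}

Next we compare $\Ga_0$ with the unrestricted kernel $\Ga_u$. Apply
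\eqref{e:upper} to the models $(\la\1_B,\phi_u)$ and $(\la,\phi_u)$, and
then use \eqref{e:exp} and \eqref{e:xi}. For $x\in B^-$ this gives
$$
(\Ga_u-\Ga_0)1(x)\le C\chi_u\,\Ga_u(\R^d\setminus\Lambda_{\delta M/2})
\le Cu^{-2}e^{-c\ell^2}\le u^3 .
$$
Together with \eqref{e:supersol}, this shows that
$(1-u^\eta)P*(U\1_B)\le U+u$ on $B^-$. Hence
$P*(U\1_{B^-})\le(1+Cu^\eta)U$ on $B^-$. The Schur test now gives
$\|P\|_{B^-}\le1+Cu^\eta=1+o(\chi_u\Psi)$. Testing with $f(\cdot/M)$, we
obtain
$$
\int\frac{1-\hat P(k/M)}{\chi_u\Psi}\,|\cF f(k)|^2dk\ge-o(1).
$$
By Lemma \ref{l:symbol} and dominated convergence,
$\sigma\la_c\int\omega|\cF f|^2\ge b/A$. This contradicts the choice of
$f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:sub} and \ref{l:super},
$(\la_c(\phi,S_M)-\la_c)/\Psi(M)\to\kappa\mu$ along our subsequence. By
Lemma \ref{l:spec}, $\cE(M)/\Psi(M)\to\mu\in(0,\infty)$ along it. Every
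sequence tending to infinity has such a subsequence, and $\kappa$ does not
depend on the subsequence. This proves \eqref{e:main}. The remaining
assertions are contained in Lemmas \ref{l:F} and \ref{l:space}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:power}]
If $\alpha<2$, dominated convergence gives
$$
M^\alpha(\hat\phi(\0)-\hat\phi(k/M))\to
a\int(1-\cos(k\cdot x))\|x\|^{-d-\alpha}dx .
$$
Lemma \ref{l:spec} and Plancherel's theorem then yield
$\cE(M)\sim a\mu_\alpha M^{-\alpha}$.

If $\alpha\ge2$, put $m(M):=\int_{|x|\le M}x_1^2\phi(x)dx$. For each
$\delta>0$ we have $m(\delta M)\sim m(M)$ and
$M^2\int_{|x|>\delta M}\phi=o(m(M))$. Thus
$\hat\phi(\0)-\hat\phi(k/M)\sim|k|^2m(M)/(2M^2)$. The bottom of the
Dirichlet spectrum of $-\Delta$ in $S_1$ is $(d-2)\pi^2$, so Lemma
\ref{l:spec} gives $\cE(M)\sim(d-2)\pi^2m(M)/(2M^2)$. In both cases,
Theorem \ref{t:main} completes the proof.
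\end{proof}

\section{Lighter tails}

We use the following part of the main theorem of \cite{CK25}, which is our
only reason for taking $p=2$. For a nonincreasing, isotropic, integrable
and nontrivial connection function, there exists $c>0$ such that
\begin{align}
\theta(\phi,\la,\R^d)\ge c(\la-\la_c),\qquad\la_c<\la\le2\la_c.
\label{e:mf}
\end{align}

\begin{proof}[Proof of Theorem \ref{t:poly}]
The lower bound is clear. Increasing $\alpha$ slightly, assume that
$\phi(s)\ge s^{-d-\alpha}$ for large $s$. Put
$$
\eps:=(d-\alpha)/10,\qquad n:=\lceil\Psi(M)^{-1/4}\rceil,\qquad
r:=n^{1/d}.
$$
Since $\Psi(M)\ge cM^{-2}$, we have $r\le M$ for large $M$. Let
$\psi:=(1-r^{-\eps})\phi$, and define $\la$ by
$(1-r^{-\eps})\la=\la_c+r^{-\eps}$. By Lemma \ref{l:standard}(c) and
\eqref{e:mf}, the cluster of $\0$ in the model $(\la,\psi)$ is infinite
with probability at least $cr^{-\eps}$.

Grow this cluster sequentially, stopping once $n$ vertices have been
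found. The probability of revealing an edge longer than $M/(4n)$ is at
most $Cn^3\Psi(M)\le Cr^{-d}$. So the hypotheses of Lemma \ref{l:merge}
hold with $B=\Lambda_{M/4}$, $x=\0$ and $\rho=cr^{-\eps}$. Therefore
$$
\la_c(\phi,S_M)\le\la\le\la_c+C\Psi(M)^{\eps/(4d)},
$$
and the result follows.
\end{proof}

\end{document}
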